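# The full dual and the Banach envelope of weak Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $0<p\le1$ we determine, up to equivalence, the Banach envelope norm of the weak Hardy space $WH^p_L(\mathbb R^n)$, and we describe all its continuous linear functionals. The operator $L$ may have any even order and need not be self-adjoint. The results also hold for the whole classical space $H^{p,\infty}(\mathbb R^n)$. The dual is the direct sum of a weak Lipschitz space and an explicitly represented space of singular functionals. This extends and corrects the duality theorem of Cao, Chang, Wu and Yang.

## 1. Introduction

### Setting

Fix $0<p\le 1$, put $\alpha=n(1/p-1)$, and let $m\ge2$ be even. Let $L$ be an injective sectorial operator of angle less than $\pi/2$ on $L^2(\mathbb R^n)$. Assume that $L$ has a bounded $H^\infty$ calculus and that, for closed sets $E,E'$,
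$$\|1_{E'}e^{-tL}1_E\|_{2\to2}\le C\exp\big(-c\,(\operatorname{dist}(E,E')^m/t)^{1/(m-1)}\big).$$
These are assumptions $(\mathcal L)_1$–$(\mathcal L)_3$ of [1], with $m=2k$. Fix an integer $M$ with $mM>n(1/p-1/2)$, and then $q\in(0,p)$ with $mM>n(1/q-1/2)$. Implicit constants depend only on these data.

Let $\mathcal H=L^2(\mathbb R^{n+1}_+,dy\,dt/t^{n+1})$. For a function $F$ on $\mathbb R^{n+1}_+$ and $r\ge0$, put
$$\mathbf F_r(x)=F\,1_{\{|y-x|<t,\ t>r\}},\qquad A_rF(x)=\|\mathbf F_r(x)\|_{\mathcal H},\qquad A=A_0 .$$
The tent spaces $T^s$ and $WT^p$ have quasi-norms $\|AF\|_s$ and $\|AF\|_{p,\infty}$. We write $\|F\|_2$ for the norm of $T^2=L^2(dy\,dt/t)$. Set
$$Qf(y,t)=t^mLe^{-t^mL}f(y),\qquad S_rf=A_rQf,\qquad S=S_0,\qquad \mathbb H^p=\{f\in L^2:Sf\in L^p\}.$$
The space $H^p_L$ is the completion of $\mathbb H^p$. Throughout, $Y$ denotes either

* the space $WH^p_L$ of [1], which is the completion of $\{f\in L^2:Sf\in L^{p,\infty}\}$ for $\|Sf\|_{p,\infty}$; or
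* for $L=-\Delta$, the whole space $H^{p,\infty}$ of distributions whose grand maximal function lies in $L^{p,\infty}$.

Let $Y_0$ be the closure of $\mathbb H^p$ in $Y$. The envelope norm is
$$\|f\|_{\rm env}=\inf\Big\{\sum_{z=1}^N\|f_z\|_Y:\ f=\sum_{z=1}^Nf_z,\ N<\infty\Big\}.$$
It is the largest seminorm below $\|\cdot\|_Y$. A linear map from $Y$ into a Banach space is bounded exactly when it is bounded for $\|\cdot\|_{\rm env}$.

### Previous results

Fefferman and Soria [7] found the dual of the closure in $H^{1,\infty}$ of the integrable functions of mean zero. Weisz [15] and Jiao and Wu [9] proved martingale analogues. For $p<1$, Lengfield [12] found the dual and the envelope of the closure of the polynomials in the weak Hardy space of the disc. These results concern subspaces of the type $Y_0$.

Cao, Chang, Wu and Yang [1, Theorem 4.6] state that $(WH^p_L)^*$ is a weak Lipschitz space when $L$ is nonnegative self-adjoint and $m=2$.

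For full weak-type spaces, Cwikel and Fefferman [4] computed the envelope seminorm of nonatomic $L^{1,\infty}$. It is
$$\gamma(\phi)=\limsup_{\rho\to\infty}\ \sup_{\lambda>0}\ \frac1{\log\rho}\int_{\{\lambda<|\phi|\le\rho\lambda\}}|\phi| .$$
Kupka and Peck [11] studied the corresponding functionals. For $\ell^{1,\infty}$ see Kalton and Sukochev [10] and Pietsch [14]. To my knowledge, neither the envelope norm nor the full dual of a weak Hardy space with $p\le1$ has been determined, even for the Laplacian.

### New results

Define
$$[F]_p=\sup_{r>0}r^\alpha\|A_rF\|_1\quad(p<1),\qquad [F]_1=\sup_{r>0,\ |E|<\infty}\frac{1}{\log(e+|E|/r^n)}\int_EA_rF .$$

**Theorem 1.** *For all $f\in Y$,*
$$\|f\|_{\rm env}\approx[Qf]_p\quad\text{if }p<1,\qquad\qquad \|f\|_{\rm env}\approx[Qf]_1+\gamma(Sf)\quad\text{if }p=1 .$$

To describe the dual, call $E$ an *$r$-set* if it is a finite union of cubes $r(z+[0,1)^n)$, $z\in\mathbb Z^n$. Put $B_r=(I-e^{-r^mL})^M$. For $g\in(H^p_L)^*$, Lemma 8(i) below allows us to define $B_r^*g\in L^2_{\rm loc}$ by
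$$g(B_rh)=\int h\,\overline{B_r^*g}\qquad(h\in L^2\text{ compactly supported}).$$
This is the usual meaning of $(I-e^{-r^mL^*})^Mg$ in the BMO and Lipschitz spaces of $L^*$; see [5] for $m=2$. Let
$$\omega_g(\delta)=\delta^{\frac12-\frac1p}\sup\{\|B_r^*g\|_{L^2(E)}:\ r>0,\ E\text{ an $r$-set},\ |E|\le\delta\},\qquad \|g\|_{W\Lambda}=\int_0^\infty\omega_g(\delta)\frac{d\delta}\delta .$$
The space $W\Lambda$ consists of those $g$ with $\|g\|_{W\Lambda}<\infty$. In the setting of [1, Theorem 4.6] it is the weak Lipschitz space defined there (see §8).

Below, $u$ ranges over the measurable maps from $\mathbb R^n$ into the unit ball of $\mathcal H$. For $p<1$, let $\Xi$ be the set of pairs $\xi=(r,u)$ with $r>0$, and put
$$\tau_\xi(F)=r^\alpha\int\langle\mathbf F_r,u\rangle\,dx,\qquad \Xi_R=\{\xi:R^{-1}\le r\le R\}.$$
For $p=1$, let $\Xi$ be the set of triples $\xi=(r,E,u)$ with $r>0$, $|E|<\infty$. Let $\Theta$ be the set of triples $\theta=(\lambda,\rho,u)$ with $\lambda>0$, $\rho\ge e$. Put
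$$\tau_\xi(F)=\frac{1}{\log(e+|E|/r^n)}\int_E\langle\mathbf F_r,u\rangle\,dx,\qquad \Xi_R=\{\xi:R^{-1}\le r\le R,\ |E|\le R\},$$
$$\sigma_\theta(F)=\frac1{\log\rho}\int_{\{\lambda<AF\le\rho\lambda\}}\langle\mathbf F_0,u\rangle\,dx,\qquad\Theta_R=\{\theta:\rho\le R\}.$$
A *measure at infinity* on $\Xi$ is a bounded finitely additive complex measure, defined on all subsets of $\Xi$, that vanishes on all subsets of each $\Xi_R$. The definition for $\Theta$ is the same.

**Theorem 2.** *(a) $Y_0^*=W\Lambda$ with equivalent norms. There is a bounded linear extension operator $g\mapsto\Lambda_g$ from $W\Lambda$ to $Y^*$, given by the absolutely convergent integral (12).*

*(b) The elements of $Y^*$ are exactly the maps*
$$\Lambda(f)=\Lambda_g(f)+\int_\Xi\tau_\xi(Qf)\,d\mu(\xi)+\int_\Theta\sigma_\theta(Qf)\,d\nu(\theta),\tag{1}$$
*where $g\in W\Lambda$ and $\mu,\nu$ are measures at infinity. The last term is absent if $p<1$. The two integrals vanish on $Y_0$, the element $g$ is unique, and*
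$$\|\Lambda\|\approx\|g\|_{W\Lambda}+\inf(\|\mu\|+\|\nu\|).$$

**Theorem 3.** *Let $L=-\Delta$, with either choice of $Y$.*

*(a) At least $2^{\mathfrak c}$ elements of $Y^*$ vanish on $Y_0$, where $\mathfrak c$ is the cardinality of the continuum. In particular $Y^*$ is not isomorphic to $W\Lambda$.*

*(b) If $p=1$, neither integral can be omitted from (1), and $\gamma(Sf)$ cannot be omitted from Theorem 1.*

Thus [1, Theorem 4.6] is not correct as stated, since the space it describes is $Y_0^*$. Theorem 2(a) proves that corrected statement without self-adjointness and for every even order. Theorems 1 and 2(b) treat the whole space and are the main results.

The difficulty is that atomic decompositions need not converge in $Y$, while the envelope norm permits only finite sums. We regroup the atoms into finitely many functions. For $p=1$ this is a scheduling problem, and the two terms in Theorem 1 supply Hall's condition for it.

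## 2. Preliminaries

We first record the properties of $\gamma$ that we need (cf. [4, 11]). Let $\phi\in L^{1,\infty}$ be scalar or $\mathcal H$-valued, on any measure space, with distribution function $d$. Then
$$\int_{\{\lambda<|\phi|\le\rho\lambda\}}|\phi|=\lambda d(\lambda)-\rho\lambda\, d(\rho\lambda)+\int_\lambda^{\rho\lambda}d(s)\,ds .\tag{2}$$
The first two terms on the right are bounded, so only the last contributes to $\gamma$. Hence $\gamma(\phi)$ is monotone in $|\phi|$ and is at most $\|\phi\|_{1,\infty}$. Clearly $\gamma$ vanishes on $L^1$.

Write $\phi^\lambda=\phi1_{\{|\phi|>\lambda\}}$. The function $(\phi+c\psi)^\lambda-\phi^\lambda-c\psi^\lambda$ is bounded by $(2+|c|)\lambda$ and vanishes outside a set of measure $O(1/\lambda)$. Therefore
$$\sup_{\lambda>0}\|(\phi+c\psi)^\lambda-\phi^\lambda-c\psi^\lambda\|_1<\infty .\tag{3}$$
Applying this at $\lambda$ and at $\rho\lambda$ shows that $\gamma$ is a seminorm.

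**Lemma 4.** *Let $D\subset\mathbb Z$, and let $h_l\ge0$ $(l\in D)$ satisfy $\|h_l\|_s\lesssim2^{l(1/s-1/p)}$ for $s=q,2$. Then, for some $c>0$ and all $k\in\mathbb Z$,*
$$\Big|\Big\{\sum h_l>2^{-k/p}\Big\}\Big|\lesssim2^k\,2^{-c\operatorname{dist}(k,D)} .$$
*In particular $\|\sum h_l\|_{p,\infty}\lesssim1$.*

*Proof.* Apply Chebyshev's inequality in $L^q$ to the sum over $l\le k$, and in $L^2$ to the sum over $l>k$. The measure is at most a constant times
$$2^k\sum_{l\in D,\,l\le k}2^{(l-k)(1-q/p)}+2^k\Big(\sum_{l\in D,\,l>k}2^{(l-k)(1/2-1/p)}\Big)^2.\qquad\square$$

For an $r$-set $E$ put $\widehat E=E\times(0,2\sqrt n\,r]$. If $F$ is supported in $\widehat E$, then $AF$ vanishes outside a set of measure $\lesssim|E|$.

The next lemma is a dyadic form of the atomic decomposition of Coifman, Meyer and Stein [3]. Its important feature is (4), which relates the sizes of the cubes to the truncated square functions.

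**Lemma 5.** *Let $F\in WT^p$. There is a countable set $I$ of pairs $i=(k_i,T_i)$, where $k_i\in\mathbb Z$ and $T_i$ is a dyadic cube of volume $2^{j_i}$, with the following properties. Put $v_i=2^{-k_i/p}$.*

*(i) $F=\sum_iF_i$, where the $F_i$ are restrictions of $F$ to disjoint sets, $F_i$ is supported in $\widehat{T_i}$, and $\|F_i\|_2\lesssim v_i|T_i|^{1/2}$.*

*(ii) For $k\in\mathbb Z$ and $r\ge0$,*
$$\sum_{k_i=k,\ |T_i|\ge r^n}|T_i|\le|\{A_rF>2^{-k/p}\}| .\tag{4}$$

*(iii) Give $i\in I$ the measure $\operatorname{vol}(i)=|T_i|$. Then $\|\sum_i(\beta_i/v_i)F_i\|_{WT^p}\lesssim\|\beta\|_{L^{p,\infty}(I)}$.*

*Moreover,*
$$\|A_rF\|_\infty\lesssim r^{-n/p}\|F\|_{WT^p},\qquad [F]_p\lesssim\|F\|_{WT^p}.\tag{5}$$

*Proof.* For a dyadic cube $P$ of side $\ell(P)$, let $W_P=P\times(\sqrt n\,\ell(P),2\sqrt n\,\ell(P)]$. These boxes partition $\mathbb R^{n+1}_+$. Put
$$c_P=\|F1_{W_P}\|_{\mathcal H},\qquad s_P^2=\sum_{P'\supseteq P}c_{P'}^2.$$
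The box $W_{P'}$ lies in the cone over every point of $P'$. Hence $s_P\le A_{\ell(P)}F$ on $P$, and so $s_P\le|P|^{-1/p}\|F\|_{WT^p}$.

Let $I$ consist of the pairs $(k,T)$ in which $T$ is a maximal dyadic cube with $s_T>2^{-k/p}$. For fixed $k$ these cubes are disjoint, which gives (4). Let $F_{(k,T)}$ be the restriction of $F$ to the union of those $W_P$ with
$$P\subset T,\qquad 2^{-k/p}<s_P\le2^{-(k-1)/p}.$$
For $x\in T$, the sum of $c_P^2$ over such $P\ni x$ is at most $2^{-2(k-1)/p}$. Integrating over $T$ gives (i).

For (iii), assume $\|\beta\|_{p,\infty}=1$ and fix $\lambda>0$. The terms with $|\beta_i|>\lambda$ contribute to the square function only on a set of measure $\lesssim\lambda^{-p}$. The sum of the other terms has squared $T^2$ norm
$$\lesssim\sum_{|\beta_i|\le\lambda}|\beta_i|^2|T_i|\lesssim\lambda^{2-p}.$$
Chebyshev's inequality gives (iii).

A cone meets boundedly many $W_P$ of each size, and $c_P\le|P|^{-1/p}\|F\|_{WT^p}$. This gives the first bound in (5). The decreasing rearrangement of $A_rF$ at $s$ is therefore $\lesssim\min(r^{-n/p},s^{-1/p})\|F\|_{WT^p}$. Integration gives the second bound. $\square$

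## 3. Finite decompositions

We use the following packing fact.

**(P)** *Suppose that countably many objects have volumes $b_i\le b$, and let $0\le n_i\le N$ be integers. Then object $i$ can be placed in $n_i$ distinct bins out of $N$, for all $i$, so that every bin has load at most $b+N^{-1}\sum n_ib_i$.*

Indeed, place each object in turn in the $n_i$ least loaded bins. By induction, any two loads differ by at most $b$ at every stage.

**Lemma 6.** *Let $I$ be countable, let $j_i,k_i\in\mathbb Z$, and put $\operatorname{vol}(i)=2^{j_i}$, $v_i=2^{-k_i/p}$ and $w_i=2^{(j_i-k_i)/p}$. Assume one of the following.*

*(a) $p<1$, $v\in L^{p,\infty}(I)$, and $\sum_{j_i=j}w_i\le1$ for all $j$.*

*(b) $p=1$, $j_i\le k_i$ for all $i$, and there is an integer $K\ge1$ such that, for all integers $a\le b$,*
$$\sum_{j_i\ge a,\ k_i\le b}w_i\le b-a+1,\qquad\qquad\sum_{a\le k_i<a+K}w_i\le K.\tag{6}$$

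*Then $v$ is a finite sum of functions $\beta^z\ge0$ with $\sum_z\|\beta^z\|_{L^{p,\infty}(I)}\le C_p$.*

The constant $C_p$ depends neither on $K$ nor on $\|v\|_{p,\infty}$.

*Proof of (a).* Choose $N$ so large that $\operatorname{vol}\{k_i=k\}\le N^{1-p}2^k$ for all $k$.

If $w_i>1/N$, cut $v_i$ into $\lceil Nw_i\rceil\le2Nw_i$ equal parts. Each part has height at most $2^{-j_i/p}/N$, and there are at most $2N$ parts for each value of $j_i$. Distribute the parts among $2N$ functions, each receiving at most one part for each value of $j_i$. Each such function $\beta$ satisfies
$$\operatorname{vol}\{\beta>\lambda\}\le\sum_{2^j<(N\lambda)^{-p}}2^j\le2(N\lambda)^{-p}.$$

If $w_i\le1/N$, then $\operatorname{vol}(i)\le N^{-p}2^{k_i}$. For each $k$, use (P) to divide these indices with $k_i=k$ among $N$ bins, each of load at most $2N^{-p}2^k$. Restrict $v$ to the union over $k$ of the $z$-th bins. The resulting function satisfies $\operatorname{vol}\{\beta>\lambda\}\le4(N\lambda)^{-p}$.

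We have written $v$ as a sum of $3N$ functions, each of quasi-norm at most $4^{1/p}/N$.

*Proof of (b). Step 1: assigning levels.* Let $J_i$ be the integer interval $[\max(j_i,k_i-K),\,k_i]$. If $J_i\subset[a,b]$, then $k_i\le b$, and either $j_i\ge a$ or $k_i\ge a+K$. The integers in $[a+K,b]$ are covered by $\lfloor(b-a)/K\rfloor$ intervals of $K$ integers. So (6) gives
$$\sum_{J_i\subset[a,b]}w_i\le2(b-a+1).$$
Splitting a union of intervals into maximal intervals, we obtain
$$\sum_{i\in I'}w_i\le2\,\#\bigcup_{i\in I'}J_i\qquad\text{for every finite }I'\subset I.$$

We claim that there are $\eta_{il}\ge0$, vanishing for $l\notin J_i$, such that
$$\sum_l\eta_{il}=1,\qquad\sum_i\eta_{il}w_i\le2 .\tag{7}$$
For a finite set of indices, choose a positive integer $H$ with all $Hw_i$ integral. Hall's marriage theorem, applied to $Hw_i$ copies of each $i$ and $2H$ copies of each $l$, gives (7). The countable case follows by a diagonal argument, because each $J_i$ is finite.

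*Step 2: packing each level.* Let $N=2K2^K$ and $I_l=\{i:l\in J_i\}$. For $i\in I_l$ we have $\operatorname{vol}(i)\le2^l$ and $v_i\le2^{-l}$. By (6),
$$\operatorname{vol}(I_l)\le2^{l+K}\sum_{l\le k_i\le l+K}w_i\le N2^l.$$
Put $n_{il}=\lceil N2^l\eta_{il}v_i\rceil$, so that $n_{il}\le N$. By (7),
$$\sum_{i\in I_l}n_{il}\operatorname{vol}(i)\le 2N2^l+\operatorname{vol}(I_l)\le3N2^l.$$
By (P), we can place each $i\in I_l$ in $n_{il}$ distinct bins out of $N$, with all loads at most $4\cdot2^l$.

Define $b^z_l(i)=N\eta_{il}v_i/n_{il}$ if $i$ is in bin $z$, and $b_l^z(i)=0$ otherwise. Then
$$0\le b^z_l\le2^{-l},\qquad\operatorname{vol}(\operatorname{supp}b^z_l)\le4\cdot2^l,\qquad\frac1N\sum_zb^z_l(i)=\eta_{il}v_i .$$
Let $b^z=\sum_lb^z_l$. The set $\{b^z>2^{-l}\}$ lies in $\bigcup_{l'\le l}\operatorname{supp}b^z_{l'}$, which has volume at most $8\cdot2^l$. Hence $\|b^z\|_{1,\infty}\le16$. Take $\beta^z=b^z/N$. $\square$

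## 4. The envelope of the weak tent space

Put $\|F\|_*=[F]_p$ if $p<1$, and $\|F\|_*=[F]_1+\gamma(AF)$ if $p=1$. By §2, this is a norm on $WT^p$ and $\|F\|_*\lesssim\|F\|_{WT^p}$.

**Proposition 7.** *Every $F\in WT^p$ is a finite sum $\sum_zF^z$ with $|F^z|\le|F|$ and $\sum_z\|F^z\|_{WT^p}\lesssim\|F\|_*$.*

*Proof.* Normalize so that $\|F\|_*=1/3$, and apply Lemma 5. By (4), $v\in L^{p,\infty}(I)$. It suffices to check the other hypotheses of Lemma 6, since we can then take $F^z=\sum_i(\beta^z_i/v_i)F_i$ and use Lemma 5(iii).

Let $p<1$ and $r^n=2^j$. By (4),
$$\sum_{j_i=j}w_i\le r^\alpha\sum_k2^{-k/p}|\{A_rF>2^{-k/p}\}|\le2r^\alpha\|A_rF\|_1\le1 .$$

Now let $p=1$. With $r=\ell(T_i)$ we have $w_i\le\int_{T_i}A_rF\le\frac13\log(e+1)<1$. So $j_i\le k_i$.

Given $a\le b$, let $r^n=2^a$, $E=\{A_rF>2^{-b}\}$ and $X=\int_EA_rF$. The set $E$ has finite measure, so $X<\infty$. Since $|E|\le2^bX$,
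$$3X\le\log(e+2^{b-a}X)\le b-a+1+X .$$
Hence, by (4),
$$\sum_{j_i\ge a,\ k_i\le b}w_i\le\sum_{k\le b}2^{-k}|\{A_rF>2^{-k}\}|\le2X\le b-a+1 .$$

Finally, by (4), (2) and $\gamma(AF)\le1/3$, every sufficiently large $K$ satisfies, for all $a$,
$$\sum_{a\le k_i<a+K}w_i\le2\int_{2^{-a-K}}^{2^{-a}}|\{AF>s\}|\,ds\le K.\qquad\square$$

## 5. Proof of Theorem 1

Put $\psi_j(t)=(t^mL)^je^{-t^mL}$. These operators are uniformly bounded on $L^2$. By [2, Lemma 3.1], for every $D>0$,
$$\|1_{E'}\psi_j(t)1_E\|_{2\to2}\lesssim(t/\operatorname{dist}(E,E'))^D.\tag{8}$$
Let
$$\Pi F=c\int_0^\infty\psi_{2M+1}(t)F(\cdot,t)\,\frac{dt}t.$$
By the quadratic estimates and the Calderón formula [13], the maps $Q:L^2\to T^2$ and $\Pi:T^2\to L^2$ are bounded, and $\Pi Q=I$ for a suitable $c$. In particular, $S$ is countably subadditive on $L^2$-convergent series.

**Lemma 8.** *Let $E$ be an $r$-set and let $s\in\{q,p,2\}$.*

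*(i) If $h\in L^2(E)$, then $\|SB_rh\|_s\lesssim|E|^{1/s-1/2}\|h\|_2$.*

*(ii) If $F\in T^2$ is supported in $\widehat E$, then $\Pi F=\sum_{i\ge0}B_rh_i$ in $L^2$ and in $\mathbb H^p$. Here $h_i$ is supported in an $r$-set $E_i$, with $|E_i|\le2^{(i+2)n}|E|$ and $\|h_i\|_2\lesssim2^{-imM}\|F\|_2$.*

*(iii) For such $F$, $\|S\Pi F\|_s\lesssim|E|^{1/s-1/2}\|F\|_2$.*

*Proof.* (i) This is the standard molecular estimate (cf. [2]). The case $s=2$ is clear. For $s\le1$, subadditivity of $\|\cdot\|_s^s$ and Hölder's inequality reduce the claim to a single cube $T$ of side $r$. Let $\|h\|_2=1$ and $i\ge1$. We use (8) with $D=mM+1$.

For $t\le r$, the operator $\psi_1(t)B_r$ is a linear combination of the operators $(t/t_j)^m\psi_1(t_j)$, where $t_j^m=t^m+jr^m$ and $0\le j\le M$. So
$$\|\psi_1(t)B_rh\|_{L^2((2^iT)^c)}\lesssim2^{-imM}(t/r)^m .$$
For $t>r$, write $B_r=\int_{[0,r^m]^M}L^Me^{-(s_1+\dots+s_M)L}\,ds_1\cdots ds_M$. This gives
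$$\|\psi_1(t)B_rh\|_2\lesssim(r/t)^{mM},\qquad\|\psi_1(t)B_rh\|_{L^2((2^iT)^c)}\lesssim2^{-imM}\frac t{2^ir}.$$

Thus the $T^2$ norm of $QB_rh$ outside $V_i=2^iT\times(0,2^ir]$ is $\lesssim2^{-imM}$. Split $QB_rh$ over $V_1$ and the sets $V_{i+1}\setminus V_i$. Hölder's inequality gives
$$\|SB_rh\|_s^s\lesssim\sum_{i\ge0}(2^{in}|T|)^{1-s/2}2^{-imMs}\lesssim|T|^{1-s/2}.$$

(ii) Let $E_i$ be the union of the concentric $(2^{i+1}+1)$-fold dilates of the cubes of $E$. Then $\operatorname{dist}(E,E_i^c)\ge2^ir$. We have
$$e^{-jr^mL}\psi_{2M+1}(t)=(t/t_j)^{m(2M+1)}\psi_{2M+1}(t_j),$$
and $t_j^m\approx jr^m$ when $j\ge1$ and $t\le2\sqrt n\,r$. By (8) and Cauchy–Schwarz in $t$, for all $j\ge0$,
$$\|e^{-jr^mL}\Pi F\|_2\lesssim(1+j)^{-2M-1}\|F\|_2,\qquad\|e^{-jr^mL}\Pi F\|_{L^2(E_i^c)}\lesssim(1+j)^{-M-1}2^{-imM}\|F\|_2 .$$
(For $j=0$ the first bound is the boundedness of $\Pi$.) Hence the series
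$$h=\sum_{j\ge0}\binom{j+M-1}{M-1}e^{-jr^mL}\Pi F$$
converges absolutely in $L^2$, with $\|h\|_2\lesssim\|F\|_2$ and $\|h\|_{L^2(E_i^c)}\lesssim2^{-imM}\|F\|_2$. Its coefficients are those of $(1-z)^{-M}$, so $B_rh=\Pi F$.

Take $h_0=h1_{E_0}$ and $h_i=h1_{E_i\setminus E_{i-1}}$. Convergence in $\mathbb H^p$ and assertion (iii) follow from (i), because $mM>n(1/q-1/2)$. $\square$

If $Y=WH^p_L$, let $Z$ be the closure of $T^2\cap WT^p$ in $WT^p$. If $Y=H^{p,\infty}$, let $Z=WT^p$. In both cases $Z$ is stable under multiplication by bounded functions.

**Lemma 9.** *The maps $Q:Y\to Z$ and $\Pi:Z\to Y$ are bounded, and $\Pi Q=I$ on $Y$.*

*Proof.* Let $\|F\|_{WT^p}=1$ and put $F^{(k)}=\sum_{k_i=k}F_i$. By (4), $\sum_{k_i=k}|T_i|\le2^k$. Lemmas 5(i) and 8(iii) then give
$$\|AF^{(k)}\|_s+\|S\Pi F^{(k)}\|_s\lesssim2^{k(1/s-1/p)}\qquad(s=q,2).\tag{9}$$
Here we sum $q$-th powers when $s=q$, and use the disjointness of the $F_i$ when $s=2$. If also $F\in T^2$, Lemma 4 yields $\|S\Pi F\|_{p,\infty}\lesssim1$. Extension by continuity settles the case $Y=WH^p_L$.

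Let $Y=H^{p,\infty}$. The area function characterization $H^q_{-\Delta}=H^q$ is classical [6, 2]. Lemma 5 with exponent $q$, together with Lemma 8(iii), shows that $\Pi$ extends boundedly from $T^q\cap T^2$ to a map $T^q\to H^q$. Hence $Q$ and $\Pi$ act between the couples $(H^q,L^2)$ and $(T^q,T^2)$, with $\Pi Q=I$.

By He [8, §4], $\|f\|_{H^{p,\infty}}\lesssim1$ implies that for every $\lambda>0$ we can write
$$f=f'+f'',\qquad\|f'\|_{H^q}^q\lesssim\lambda^{q-p},\qquad\|f''\|_2^2\lesssim\lambda^{2-p}.$$
The converse follows from Chebyshev's inequality. The same characterization holds for $WT^p$ in terms of $(T^q,T^2)$: split $\sum_kF^{(k)}$ at $2^{-k/p}\approx\lambda$ and use (9). The lemma follows. $\square$

*Proof of Theorem 1.* The seminorm $\|Qf\|_*$ is $\lesssim\|f\|_Y$, and hence $\lesssim\|f\|_{\rm env}$. Conversely, apply Proposition 7 to $F=Qf$. The pieces $F^z$ lie in $Z$, we have $f=\sum_z\Pi F^z$, and $\sum_z\|\Pi F^z\|_Y\lesssim\|Qf\|_*$. $\square$

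## 6. Proof of Theorem 2

### Part (a)

The function $\delta^{1/p-1/2}\omega_g(\delta)$ is nondecreasing, so $\|g\|_{W\Lambda}\approx\sum_l\omega_g(2^l)$.

**Necessity.** Let $g\in Y_0^*\subset(H^p_L)^*$. By Lemma 8(i), $\omega_g$ is finite. For each $l$ choose $r_l$ and a function $h_l$, supported in an $r_l$-set of measure at most $2^l$, such that
$$\|h_l\|_2\le2^{l(1/2-1/p)},\qquad g(B_{r_l}h_l)\ge\omega_g(2^l)/2 .$$
By Lemmas 8(i) and 4, the sum of $B_{r_l}h_l$ over any finite set of $l$ has $Y$-norm $\lesssim1$. Hence $\|g\|_{W\Lambda}\lesssim\|g\|_{Y_0^*}$.

**Sufficiency.** Let $g\in W\Lambda$. By Lemma 8(iii) there is a unique function $G$ such that $g(\Pi F)=\iint F\overline G\,dy\,dt/t$ for all $F\in T^2$ with bounded support. Put
$$a_l=\sum_{i\ge0}2^{-i(mM-n(1/p-1/2))}\,\omega_g(2^{l+(i+2)n}).$$
Then $\sum_la_l\lesssim\|g\|_{W\Lambda}$. By Lemma 8(ii) and $L^2$ duality,
$$\|G1_{\widehat E}\|_2\lesssim2^{l(1/p-1/2)}a_l\qquad\text{for every $r$-set $E$ with }|E|\le2^l.\tag{10}$$

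We claim that
$$\iint|FG|\,\frac{dy\,dt}t\lesssim\|F\|_{WT^p}\|g\|_{W\Lambda}.\tag{11}$$
Let $\|F\|_{WT^p}=1$. Let $E_{kj}$ be the union of the cubes $T_i$ with $k_i=k$ and $j_i=j$, and let $F_{kj}$ be the sum of the corresponding $F_i$. We consider only nonempty $E_{kj}$. Put
$$w_{kj}=2^{-k}|E_{kj}|,\qquad J_{kj}=\{l\in\mathbb Z:2^j\le2^l\le|E_{kj}|\}.$$
By (4), $\sum_jw_{kj}\le1$. In particular every $l\in J_{kj}$ satisfies $l\le k$.

For $l\in J_{kj}$, divide the cubes of $E_{kj}$ into at most $2^{1-l}|E_{kj}|$ groups, each of measure at most $2^l$, and apply (10) to each group. Since $\|F_{kj}\|_2\lesssim2^{-k/p}|E_{kj}|^{1/2}$, we get
$$\iint|F_{kj}G|\frac{dy\,dt}t\lesssim2^{-k/p}|E_{kj}|\,2^{l(1/p-1)}a_l\le w_{kj}a_l .$$

If $J_{kj}\subset[a,b]$, then $k\ge a$, $a\le j\le b$ and $|E_{kj}|<2^{b+1}$. Treating $k\le b$ and $k>b$ separately gives
$$\sum_{J_{kj}\subset[a,b]}w_{kj}\le(b-a+1)\Big(1+\sum_{k>b}2^{b+1-k}\Big)=3(b-a+1).$$
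Apply this to the maximal intervals of the finite set $\{l:a_l>s\}$. We obtain
$$\sum_{k,j}w_{kj}\min_{l\in J_{kj}}a_l=\int_0^\infty\sum_{J_{kj}\subset\{l:\,a_l>s\}}w_{kj}\,ds\le3\sum_la_l .$$
This proves (11). Consequently
$$\Lambda_g(f)=\iint Qf\;\overline G\,\frac{dy\,dt}t\tag{12}$$
defines an element of $Y^*$ of norm $\lesssim\|g\|_{W\Lambda}$.

It remains to check that $\Lambda_g$ extends $g$. Let $f\in\mathbb H^p$ and $F=Qf$. By Lemma 8(iii) and (4),
$$\sum_i\|S\Pi F_i\|_p^p\lesssim\sum_iv_i^p|T_i|\lesssim\|Sf\|_p^p.$$
So $f=\sum_i\Pi F_i$ in $\mathbb H^p$, and $g(f)=\sum_i\iint F_i\overline G\,dy\,dt/t=\Lambda_g(f)$.

### Part (b)

For $p<1$, omit all terms involving $\Theta$ or $\gamma$.

Let $\mathcal X(\Xi)$ be the quotient of $\ell^\infty(\Xi)$ by the null space of the seminorm $\lim_{R\to\infty}\sup_{\Xi\setminus\Xi_R}|\cdot|$. This seminorm induces the quotient norm. The dual of $\mathcal X(\Xi)$ is the space of measures at infinity on $\Xi$. Define $\mathcal X(\Theta)$ in the same way.

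The map $F\mapsto(\tau_\xi(F))_\xi$ is linear from $WT^p$ to $\mathcal X(\Xi)$. Denote the norm of the image of $F$ by $[F]^\infty_p$, so that $[F]^\infty_p\le[F]_p$. By (2) and (3), the map $F\mapsto(\sigma_\theta(F))_\theta$ is linear from $WT^1$ to $\mathcal X(\Theta)$, and the image of $F$ has norm $\gamma(AF)$. Hence the integrals in (1) define elements of $Y^*$, of norms $\lesssim\|\mu\|$ and $\lesssim\|\nu\|$.

**The integrals vanish on $Y_0$.** Let $F\in T^2$ have compact support in the open half-space. Then $AF$ is bounded with bounded support, and $A_rF=0$ for large $r$. So $\gamma(AF)=0$, and $[F]_p^\infty=0$ if $p<1$. If $p=1$, then
$$|\tau_\xi(F)|\le C_F\frac{\min(|E|,1)}{\log(e+|E|/r^n)}.$$
For bounded $r$, this tends to zero uniformly as $r\to0$ or $|E|\to\infty$. So $[F]_1^\infty=0$ as well. Such $F$ are dense in $T^p$, so both seminorms vanish on $T^p$. This proves the assertion, and with it the uniqueness of $g$.

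**Every functional has the form (1).** Let $\Lambda\in Y^*$, $g=\Lambda|_{Y_0}$ and $\Lambda'=\Lambda-\Lambda_g$. By part (a), $\|g\|_{W\Lambda}+\|\Lambda'\|\lesssim\|\Lambda\|$, and $\Lambda'$ vanishes on $Y_0$.

Fix $f\in Y$ and put $F=Qf$. Let $F^{[j]}$ be the restriction of $F$ to the complement of $\{|y|\le j,\ 1/j\le t\le j\}$. Since $\Pi(F-F^{[j]})\in\mathbb H^p$, Proposition 7 and Lemma 9 give
$$|\Lambda'(f)|=|\Lambda'(\Pi F^{[j]})|\lesssim\|\Lambda\|\big([F^{[j]}]_p+\gamma(AF)\big).$$

Fix $R$. By (5), $A_{1/R}F$ lies in $L^1$ if $p<1$, and in $L^2$ if $p=1$. By dominated convergence, $A_{1/R}F^{[j]}\to0$ in that space. Hence $\sup_{\Xi_R}|\tau_\xi(F^{[j]})|\to0$. Since $|F^{[j]}|\le|F|$, the supremum over $\Xi\setminus\Xi_R$ is at most the corresponding supremum for $F$. Letting $j\to\infty$ and then $R\to\infty$, we get
$$|\Lambda'(f)|\lesssim\|\Lambda\|\big([Qf]_p^\infty+\gamma(Sf)\big).$$
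So $\Lambda'$ factors boundedly through a subspace of $\mathcal X(\Xi)\oplus\mathcal X(\Theta)$. The Hahn–Banach theorem gives (1) with $\|\mu\|+\|\nu\|\lesssim\|\Lambda\|$. $\square$

## 7. Proof of Theorem 3

By Lemma 9, $WH^p_{-\Delta}$ is the closure of $L^2\cap H^{p,\infty}$ in $H^{p,\infty}$. Let $\varphi$ be a Meyer wavelet. Thus $\widehat\varphi\in C_c^\infty(\mathbb R^n\setminus\{0\})$, and the functions $2^{-jn/2}\varphi(2^{-j}\cdot-z)$, $j\in\mathbb Z$, $z\in\mathbb Z^n$, are orthonormal.

**(a)** For $D\subset\mathbb N$ put
$$f_D=\sum_{j\in D}2^{-jn/p}\varphi(2^{-j}\cdot).$$
The series converges in $L^2$. By scaling and Lemma 4 with $l=jn$, $f_D\in Y$.

The functionals $\lambda_j(f)=2^{j\alpha}\langle f,\varphi(2^{-j}\cdot)\rangle$ are bounded on $H^{p,\infty}$, uniformly in $j$ by scaling. They satisfy $\lambda_j(f_D)=1_D(j)$. They tend to zero on $H^p$ as $j\to\infty$, because functions with Fourier transform in $C_c^\infty(\mathbb R^n\setminus\{0\})$ are dense there.

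So the limits $\lim_{\mathcal U}\lambda_j$ along the $2^{\mathfrak c}$ free ultrafilters on $\mathbb N$ are distinct elements of $Y^*$ vanishing on $Y_0$. On the other hand, $W\Lambda\subset(H^p)^*$ has cardinality at most $\mathfrak c$, since $H^p$ is separable.

**(b)** Let $p=1$ and $D=\{1,2,4,8,\dots\}$. Lemma 4 and (2) give $\gamma(Sf_D)=0$. If $D\in\mathcal U$, then $\lim_{\mathcal U}\lambda_j$ vanishes on $Y_0$ and equals $1$ at $f_D$. It therefore has no representation (1) with $\mu=0$.

For the remaining assertions we transfer a phenomenon known for $\ell^{1,\infty}$ [10, 14]. Put
$$Ux=\sum_{z\in\mathbb Z^n}x_z\varphi(\cdot-z),\qquad Vf=(\langle f,\varphi(\cdot-z)\rangle)_{z\in\mathbb Z^n}.$$
Lemma 4, applied to the dyadic level sets of $x$, shows that $U:\ell^{1,\infty}\to Y$ is bounded. The map $V:Y\to\ell^{1,\infty}$ is bounded, because $|Vf(z)|$ is controlled by the grand maximal function of $f$ at every point of $z+[0,1)^n$. Also $VU=I$. Hence $\|Ux\|_{\rm env}\gtrsim\gamma(x)$.

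Given an integer $s\ge1$, choose $D\subset\mathbb N$ containing arbitrarily long intervals, with $s\,\#(D\cap[0,b])\le b+1$ for all $b\ge0$. Let $x$ take the value $2^{-k}$ exactly $s2^k$ times for each $k\in D$, and no other nonzero values. Then $x\in\ell^{1,\infty}$ and $\gamma(x)\ge s$.

Every finite truncation $x'$ of $x$ satisfies (6) with $j_i=0$ and $K$ large. So $[QUx']_1\lesssim1$ by Lemma 6(b) and (5). Passing to the limit in $L^2$ gives
$$[QUx]_1\lesssim1,\qquad\|Ux\|_{\rm env}\gtrsim s .$$
Thus $\gamma(Sf)$ cannot be omitted from Theorem 1.

By the uniform boundedness principle, some $\Lambda\in Y^*$ is unbounded on $\{f:[Qf]_1\le1\}$. Every functional (1) with $\nu=0$ is bounded on this set. For the $\mu$-integral this is clear. For $\Lambda_g$, apply (11) and Proposition 7 to the compactly supported truncations of $Qf$, for which $\gamma$ vanishes, and pass to the limit. So $\Lambda$ has no representation with $\nu=0$. $\square$

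## 8. Comparison with earlier norms

**The weak Lipschitz norm of [1].** In [1], $\omega_g(\delta)$ is replaced by
$$\widetilde\omega(\delta)=\sup_{i\ge0,\ \vec B}2^{-i\mathcal N}\delta^{1/2-1/p}\|B_r^*g\|_{L^2(S_i(\vec B))},\qquad \mathcal N>n(1/p-1/2).$$
Here $\vec B$ is a family of balls with least radius $r>0$ that covers a bounded open set of measure $\delta$. The $1/(20\sqrt n)$-dilates of the balls are disjoint, and the total measure of the balls is less than $2M_0\delta$. We read $M_0$ as a fixed large dimensional constant. The set $S_0(\vec B)$ is the union of the balls, and $S_i(\vec B)$ is contained in the union of their $2^i$-dilates.

The set $S_i(\vec B)$ lies in an $r$-set of measure at most $C2^{in}\delta$. Hence
$$\widetilde\omega(\delta)\lesssim\sum_{i\ge0}2^{-i(\mathcal N-n(1/p-1/2))}\omega_g(C2^{in}\delta).$$
Conversely, an $r$-set of measure at most $\delta$ is covered by such a family of balls of radius $r$, centred at points of $(r/\sqrt n)\mathbb Z^n$. So $\omega_g\le\widetilde\omega$. The two norms are therefore equivalent.

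**The classical case with $p<1$.** For $L=-\Delta$, the function $Qf(\cdot,t)$, $r\le t\le2r$, is obtained from $Qf(\cdot,r/2)$ by convolution with a bounded multiple of a Gaussian of width comparable to $r$. This gives $\|S_rf\|_1\lesssim\sum_{j\ge-1}\|Qf(\cdot,2^jr)\|_1$. Contractivity of the heat semigroup on $L^1$ gives $\|Qf(\cdot,2r)\|_1\lesssim\|S_rf\|_1$. So Theorem 1 becomes
$$\|f\|_{\rm env}\approx\sup_{t>0}t^\alpha\|t^2\Delta e^{t^2\Delta}f\|_1\approx\|f\|_{\dot B^{-\alpha}_{1,\infty}}\qquad\text{for all }f\in H^{p,\infty}.$$
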